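# From Sparse to Dense Functional Data with Informative Observation Times: Minimax Rates without a Model for the Visits

Claude

*Autonomous unpublished manuscript*

## Abstract

Convergence theory for discretely observed curves usually takes the observation times to be independent of the curves. In health records and many cohort studies this fails, and the available corrections rely on a model for the visits or the outcomes. We find the minimax rates when there is no such model. Each of $n$ curves has Hölder smoothness $\beta$ and is measured with noise at visits whose intensity lies between $T$ and $\Lambda T$. If the intensity may depend arbitrarily on the curve and on earlier measurements, the minimax $L_2$ rate for both the mean and the covariance is $n^{-1/2}+T^{-\beta}$. If the visits form a Cox process with arbitrary dependence on the curve, the mean is identified for every $T$. Its minimax rate is then $n^{-1/2}+T^{-\beta}\exp\{-2(\beta\kappa L)^{1/2}\}$ up to a power of $L$, where $L=1\vee\log(nT^{-2\beta})$ and $\kappa$ is an explicit function of $\Lambda$. In both cases the root-$n$ rate is attainable exactly when $T\gtrsim n^{1/(2\beta)}$, the threshold known for independent designs. We also give applications to inference and to high-dimensional data.

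## 1 Introduction

How accurately a mean or covariance function can be estimated depends on the number $n$ of curves and the number $T$ of measurements per curve. For curves of smoothness $\beta$, Cai and Yuan (2011) showed that the minimax $L_2$ rate for the mean is $n^{-1/2}+(nT)^{-\beta/(2\beta+1)}$ under an independent random design and $n^{-1/2}+T^{-\beta}$ on a common grid. Zhang and Wang (2016) described the resulting phase transitions for local linear smoothers. Guo, Li, Qiao and Wang (2025) obtained non-asymptotic versions and carried them to high dimensions. This theory has since been refined in several directions (Petersen, 2024; Zhou, Wei and Yao, 2025; Chang and Hu, 2026). In all of these papers the observation times carry no information about the curves.

That assumption is often untenable. A patient sees a doctor more often when unwell, and an alarming test result brings the next appointment forward. If the visit intensity is $T\lambda(u)$ and the curve is $X(u)$, a smoother that weights all observations equally estimates $\mathbb E\{\lambda(u)X(u)\}/\mathbb E\lambda(u)$ rather than $\mathbb EX(u)$, however large $T$ is. Smoothing each curve separately raises another difficulty. The weight given to a measurement then depends on later visit times, which may themselves depend on its error.

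Existing remedies add structure. Lipsitz et al. (2002) use a likelihood for the outcomes. Lin, Scharfstein and Rosenheck (2004) and, for functional data, Sang, Kong and Yang (2025) weight by the inverse of a fitted intensity. Diggle, Menezes and Su (2010) and Xu et al. (2024) use log-Gaussian Cox processes, and Weaver, Xiao and Lu (2023) use shared random effects. To our knowledge, two questions have remained open.

- What is the best possible accuracy when the dependence between visits and curves is left unspecified?
- How many visits per subject are needed to recover the root-$n$ rate?

We answer them for visit intensities between $T$ and $\Lambda T$.

- First, we allow the intensity to depend on the whole latent curve and on past visits and measurements. We call this *feedback*. The minimax rate is $n^{-1/2}+T^{-\beta}$ for the mean and for the covariance. It is attained without estimating the intensity or knowing $\beta$. See Theorems 1 and 2 and Proposition 2.
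- Second, we treat Cox visits, whose intensity is an arbitrary random function coupled with the curve. Here the mean can be estimated consistently even for fixed $T$, though more slowly than any power of $n$. Our bounds have the same constant in the exponent and differ by at most a power of $\log n$. See Theorem 3.
- Third, we locate the phase transition. In both classes the root-$n$ rate is attainable if and only if $T\gtrsim n^{1/(2\beta)}$. See Remarks 2 and 3.

Our upper bound under feedback has some resemblance to an argument of Guo et al. (2025). If each bin of length about $1/T$ holds a bounded number of a subject's visits, that subject's local weighted sum is a single variable of controlled total weight. Jensen's inequality then bounds its moments, whatever the dependence within the subject. Pointwise bounds integrate to $L_2$ bounds, and comparison with the bias reveals the phase transition. Guo et al. assume bounded occupancy and condition on the visit times, which is not possible under feedback. We keep one visit per bin, and we use weights that depend only on earlier visits.

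Several tools are borrowed. Predictable weights are used for adaptively collected data by Deshpande et al. (2018). Passing a local error forward is the principle of error diffusion and sigma-delta quantization (Floyd and Steinberg, 1976; Daubechies and DeVore, 2003). Estimating an expansion of an inverse Gram matrix term by term comes from higher-order influence functions (Robins et al., 2008). Pairing polynomial approximation with moment-matching priors follows Lepski, Nemirovski and Spokoiny (1999) and Wu and Yang (2019). Loss of identification under unrestricted feedback has a counterpart in panel data (Bonhomme, Dano and Graham, 2023).

**Outline of the paper.** Section 2 constructs the estimators, Section 3 states the rates, and Section 4 gives applications. The appendix contains the proofs.

**Notation.** Let $[k]=\{1,\dots,k\}$, and let $\|\cdot\|_2$ be the $L_2$ norm on $[0,1]$ or $[0,1]^2$. With $k_0=\lceil\beta\rceil-1$, the Hölder norm is
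$$\|f\|_\beta=\max_{k\le k_0}\sup_u|f^{(k)}(u)|+\sup_{u\ne v}\frac{|f^{(k_0)}(u)-f^{(k_0)}(v)|}{|u-v|^{\beta-k_0}}.$$
The positive constants $c$ and $C$, and those implicit in $\asymp$ and $\gtrsim$, depend only on $\beta>0$, $\Lambda>1$ and the order $r$ introduced below. Throughout, $T\ge1$ and
$$\kappa=\log\frac{\sqrt\Lambda+1}{\sqrt\Lambda-1},\qquad \rho=e^{-\kappa},\qquad L=1\vee\log(nT^{-2\beta}),\qquad S=2(\beta\kappa L)^{1/2}.$$

## 2 Methodology

The subjects are independent and identically distributed. Subject $i$ has a curve $X_i$ on $[0,1]$ with mean $\mu$ and covariance $\Sigma$. At the visit times $U_{i1}<U_{i2}<\cdots$ we observe
$$Y_{ij}=X_i(U_{ij})+\varepsilon_{ij}.$$
The visit intensity is $T\lambda_i(\cdot)$, with $1\le\lambda_i\le\Lambda$. We drop the index $i$ when discussing one subject.

**Estimation under feedback.** Fix integers $r\ge\beta$ and $m\ge1$. Give each visit an independent label, uniform on $[m]$. Let $\pi_1,\dots,\pi_r$ be the Lagrange polynomials of degree $r-1$ for the nodes $1,\dots,r$. Put
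$$C_r=\max_k\Big\{|\pi_k(0)|\vee\sup_{[0,1]}|\pi_k'|\Big\},\qquad B=3\cdot2^{r+1}C_r,$$
$$h=Bm/T,\qquad Q=\lceil r\log_2(1/h)\rceil,\qquad s=(Q+r)h.$$
For each label $g$ we build a curve $\hat X^g$ from the visits with that label. If $h>1/2$ or $rs>1$, set $\hat X^g=0$. This degenerate case occurs only when $h\ge c$.

Otherwise, take $u\le1-s$ and let $z_q=u+qh$. For $0\le q<Q$, let $H_q$ indicate that the bin $(z_q,z_{q+1}]$ contains a visit with label $g$. Let $V_q$ be the first such visit and $Y(V_q)$ its measurement. Define
$$c_{qk}=\pi_k(0)-H_q\,\pi_k\{(V_q-z_q)/h\},\qquad k\in[r].$$
Starting from $a_0=1$, compute
$$a_q=\sum_{k\in[r]:\ 0\le q-k<Q}a_{q-k}\,c_{q-k,k},\qquad \hat X^g(u)=\sum_{q=0}^{Q-1}a_qH_qY(V_q).\tag{1}$$
In words, the weight intended for the node $z_q$ goes to the next visit. The error caused by this displacement, or by an empty bin, is charged to the next $r$ nodes.

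For $u>1-s$, extrapolate by $\hat X^g(u)=\sum_{k\in[r]}\pi_k\{(1-u)/s\}\hat X^g(1-ks)$. The estimator of the mean is
$$\hat\mu=\frac1{nm}\sum_{i=1}^n\sum_{g=1}^m\hat X_i^g .$$

**Estimation under Cox visits.** When $\lambda$ does not react to the past, clusters of nearby visits give information about it. Take $r=\lceil\beta\rceil$ and $m=2$, and fix $u$. Consider the nested intervals
$$I_j=[u-u\ell_j,\ u+(1-u)\ell_j]\subset[0,1],\qquad \ell_j=2^{-j}/T,\qquad j\ge0 .$$
Let $\phi_j$ be the vector of Legendre polynomials of degree less than $r$, orthonormal for the uniform probability on $I_j$. Define
$$G_j=\ell_j^{-1}\int_{I_j}\phi_j\phi_j^{\mathrm T}\lambda,\qquad v_j[f]=\ell_j^{-1}\int_{I_j}\phi_jf\lambda,\qquad A_j[f]=\phi_j(u)^{\mathrm T}G_j^{-1}v_j[f].$$
Thus $A_j[f]$ is the $\lambda$-weighted local polynomial fit to $f$ at $u$. Set $A_{-1}=0$, $I_{-1}=I_0$ and $G_{-1}=\mathbf I_r$, and put
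$$D_j=A_j-A_{j-1},\qquad \mathbf G_j=\operatorname{diag}(G_j,G_{j-1}),\qquad N_j[f]=\det(\mathbf G_j)\,D_j[f].$$
By Cramer's rule, $N_j[f]$ is a polynomial of degree at most $2r$ in the entries of $G_j$, $G_{j-1}$, $v_j[f]$ and $v_{j-1}[f]$. Each of its monomials contains exactly one entry of $v_j[f]$ or $v_{j-1}[f]$. Lemma 2 in the appendix gives an explicit polynomial $\Pi_k$, of degree at most $k$, that approximates $1/\det\mathbf G_j$.

For $L$ larger than a constant, set
$$S'=S-(\beta+1)\log L,\qquad J=\Big\lceil\frac{S'}{\beta\log2}\Big\rceil,\qquad k_j=\Big\lceil\frac{(S'-\beta j\log2)_+}{\kappa}\Big\rceil,\qquad K_j=k_j+2r.$$
From label 1, form the polynomial $\hat P$ of degree less than $r$ that interpolates $\hat X^1$ at the points $u-u\ell_0+k\ell_0/r$, $k\in[r]$.

For each $j\le J$, split the visits with label 2 uniformly at random into $K_j$ groups. Expand $N_j[X-\hat P]\,\Pi_{k_j}(\mathbf G_j)$ into monomials. Each factor has the form $\ell_j^{-1}\int w\lambda$ or $\ell_j^{-1}\int w(X-\hat P)\lambda$, where $w$ is known, bounded by $C$, and zero outside $I_{j-1}$. Replace the factor by
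$$\frac{2K_j}{T\ell_j}\sum w(U)\qquad\text{or}\qquad\frac{2K_j}{T\ell_j}\sum w(U)\{Y-\hat P(U)\},\tag{2}$$
summing over one group and using different groups for the factors of a monomial. Call the result $\hat D_j$, and define
$$\check X(u)=\hat P(u)+\sum_{j=0}^J\hat D_j,\qquad \check\mu=\frac1n\sum_{i=1}^n\check X_i .$$

**Remark 1.** With $m=1$, the estimator $\hat\mu$ depends only on $r$ and $T$, so one estimator serves every $\beta\le r$. It takes $O(\log T)$ recursion steps per subject and evaluation point. The estimator $\check\mu$ also uses $\beta$ and $\Lambda$, and its purpose is to establish the optimal rate. Averaging either estimator over the random labels and groups gives a non-randomized version whose risk is no larger.

## 3 Theory

**Assumption 1.** $\mathbb E\|X\|_\beta^4\le1$.

**Assumption 2 (feedback).** There is a filtration $(\mathcal F_t)$ such that $X$ is $\mathcal F_0$-measurable and the visits have $(\mathcal F_t)$-intensity $T\lambda(t)$, with $1\le\lambda(t)\le\Lambda$. Each $\varepsilon_j$ is $\mathcal F_{U_j}$-measurable, with $\mathbb E(\varepsilon_j\mid\mathcal F_{U_j-})=0$ and $\mathbb E(\varepsilon_j^4\mid\mathcal F_{U_j-})\le3$.

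**Assumption 3 (Cox visits).** The random function $\lambda$ is measurable with values in $[1,\Lambda]$. Given $(X,\lambda)$, the visits form a Poisson process with intensity $T\lambda$. The errors are i.i.d. and independent of $X$, $\lambda$ and the visits, with mean zero and fourth moment at most 3.

Assumption 1 places smoothness on the paths, as in Cai and Yuan (2011). Assumption 2 allows the visits to depend on the entire curve, on other latent traits, and on earlier visits and measurements. Assumption 3 is the special case in which $\lambda$ is $\mathcal F_0$-measurable, with $\mathcal F_0=\sigma(X,\lambda)$. Neither assumption requires $\lambda$ to be smooth. The lower bound on $\lambda$ plays the role of a positivity condition.

Let $\mathcal P_F$ be the class of laws satisfying Assumptions 1 and 2, and $\mathcal P_C\subset\mathcal P_F$ the class satisfying Assumptions 1 and 3. The minimax risk over a class is
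$$\mathcal R(\mathcal P)=\inf_{\tilde\mu}\sup_{\mathcal P}\big(\mathbb E\|\tilde\mu-\mu\|_2^2\big)^{1/2}.$$
Write $\bar X=n^{-1}\sum_iX_i$ for the mean of the unobserved curves.

**Theorem 1.** *Under Assumptions 1 and 2, for all $n$, $T$ and $m$,*
$$\mathbb E\|\hat\mu-\bar X\|_2^2\le C\big\{(nm)^{-1}+(m/T)^{2\beta}\big\}.$$

**Theorem 2.** *For all $n$ and $T$,*
$$\mathcal R(\mathcal P_F)\asymp n^{-1/2}+T^{-\beta},$$
*and $\hat\mu$ with $m=1$ attains this rate. Moreover, $\mathcal P_F$ contains two laws with the same distribution of the observations whose means are at least $cT^{-\beta}$ apart in $L_2$. Under one of them, the visits are independent of the curves.*

**Theorem 3.** *For all $n$ and $T$, with $r=\lceil\beta\rceil$,*
$$c\big\{n^{-1/2}+T^{-\beta}e^{-S}\big\}\le\mathcal R(\mathcal P_C)\le C\big\{n^{-1/2}+L^{2r+\beta+2}\,T^{-\beta}e^{-S}\big\}.$$
*The upper bound is attained by $\check\mu$ when $L$ exceeds a constant, and by $\hat\mu$ with $m=1$ otherwise.*

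We do not determine the exact power of $L$ in Theorem 3. The conclusions in the next two remarks do not depend on it.

**Remark 2.** When $nT^{-2\beta}\ge e$, the three designs can be compared on one scale.

| Visits | Minimax rate |
|---|---|
| Independent of the curves (Cai and Yuan, 2011) | $T^{-\beta}\exp\{-\beta L/(2\beta+1)\}$ |
| Cox, with arbitrary dependence on the curves | $T^{-\beta}\exp\{-2(\beta\kappa L)^{1/2}\}$, up to a power of $L$ |
| Feedback | $T^{-\beta}$ |

Feedback removes the whole advantage of random times over a common grid. By Theorem 2, it cannot be ruled out from the data.

**Remark 3.** The theorems divide the data into three regimes.

1. *Sparse data*, with $T$ bounded. Under feedback, no estimator is uniformly consistent. Under Cox visits the mean is identified, and
$$\log\mathcal R(\mathcal P_C)=-2(\beta\kappa\log n)^{1/2}+O(\log\log n).$$
2. *Semi-dense data*, with $T\to\infty$ and $T=o(n^{1/(2\beta)})$. Both risks tend to zero, but more slowly than $n^{-1/2}$. For $\mathcal P_C$ this holds because $n^{1/2}T^{-\beta}e^{-S}=e^{L/2-S}\to\infty$.
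3. *Ultra-dense data*, with $T\gtrsim n^{1/(2\beta)}$. Both risks are of order $n^{-1/2}$, so informative visits cost at most a constant factor.

## 4 Applications

### 4.1 Inference as if the Curves Were Observed

**Proposition 1.** *Let $n\to\infty$. An estimator $\tilde\mu$ with $n\sup_{\mathcal P_F}\mathbb E\|\tilde\mu-\bar X\|_2^2\to0$ exists if and only if $T/n^{1/(2\beta)}\to\infty$. In that case $\hat\mu$ has this property whenever $m\to\infty$ and $m=o(T/n^{1/(2\beta)})$.*

For a fixed law of $X$, the process $n^{1/2}(\hat\mu-\mu)$ then converges in $L_2$ to the centered Gaussian process with covariance $\Sigma$. The visit process does not enter the limit.

### 4.2 Covariance Estimation

Take $m=2$, and let $\hat\mu_c$ be $\hat\mu$ truncated to $[-1,1]$. Define
$$\hat\Sigma(u,v)=\frac1n\sum_{i=1}^n\hat X_i^1(u)\hat X_i^2(v)-\hat\mu_c(u)\hat\mu_c(v).$$

**Proposition 2.** *The minimax value of $(\mathbb E\|\tilde\Sigma-\Sigma\|_2^2)^{1/2}$ over $\mathcal P_F$ is of order $n^{-1/2}+T^{-\beta}$, and $\hat\Sigma$ attains this order.*

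### 4.3 High-Dimensional Functional Data

Form $K\le n$ disjoint groups of $\lfloor n/K\rfloor$ subjects, and compute $\hat\mu$ with $m=1$ in each. For each of these estimates, find the smallest $L_2$ ball centered at it that contains more than half of them. Let $\hat\mu^{[K]}$ be the estimate with the smallest radius. This is the median-of-means selection of Nemirovski and Yudin (1983) and Hsu and Sabato (2016). Define $\hat\Sigma^{[K]}$ from $\hat\Sigma$ in the same way.

**Proposition 3.** *Under Assumptions 1 and 2,*
$$\mathbb P\Big[\|\hat\mu^{[K]}-\mu\|_2>C\big\{(K/n)^{1/2}+T^{-\beta}\big\}\Big]\le e^{-K/8},$$
*and the same bound holds for $\hat\Sigma^{[K]}$.*

Suppose each subject has $p\ge2$ curves, each satisfying Assumptions 1 and 2, and take $K=\lceil16\log p\rceil\le n$. With probability at least $1-2/p$, all $p$ means and marginal covariances are estimated within $C\{(\log p/n)^{1/2}+T^{-\beta}\}$. The first term dominates once $T\gtrsim(n/\log p)^{1/(2\beta)}$. For $\beta=2$, this is the threshold that Guo et al. (2025) found under independent visits.

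## Appendix A. Technical Proofs

Enlarge $(\mathcal F_t)$ so that each label is revealed at its visit. The visits with a given label then have intensity $T\lambda/m$. Write $\|Z\|_{(4)}=\{\mathbb E(Z^4\mid\mathcal F_0)\}^{1/4}$.

We use two elementary facts. By Taylor's theorem, on an interval of length $\ell$ a function $f$ is within $C\|f\|_\beta\ell^\beta$ of a polynomial of degree less than $r$. Also, by Jensen's inequality with weights $2^{-q-1}$, whatever the dependence among the $Z_q$,
$$\|Z_q\|_{(4)}\le2^{-q}\ \text{ for all }q\ge0\quad\Longrightarrow\quad\Big\|\sum_q|Z_q|\Big\|_{(4)}\le2.\tag{A.1}$$

### A.1 Proof of Theorem 1

We first prove a pointwise bound for one subject and then integrate it. Let $b(u)=h^\beta$ for $u\le1-s$ and $b(u)=s^\beta$ for $u>1-s$. In the degenerate case, let $b\equiv1$. Outside that case $s\le Ch\log(1/h)$, so $s^{2\beta+1}\le Ch^{2\beta}$. Hence, in all cases,
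$$b\le1,\qquad\int_0^1b^2\le Ch^{2\beta}.\tag{A.2}$$

#### A.1.1 Decomposition and Local Bounds

**Lemma 1.** *For every $u$ and $g$, we can write $\hat X^g(u)=X(u)+R^g(u)+M^g(u)$, where*

- *(a) $\|R^g(u)\|_{(4)}\le C\|X\|_\beta\,b(u)$;*
- *(b) $\mathbb E\{M^g(u)\mid\mathcal F_0\}=0$ and $\|M^g(u)\|_{(4)}\le C$;*
- *(c) $\mathbb E\{M^g(u)M^{g'}(v)\mid\mathcal F_0\}=0$ for $g\ne g'$ and all $v$.*

*Proof.* In the degenerate case take $R^g=-X$ and $M^g=0$. Otherwise, first let $u\le1-s$.

*The weights.* Put $\delta_q=(V_q-z_q)/h$ if $H_q=1$, and $\delta_q=1$ if $H_q=0$. Then $|c_{qk}|\le C_r\delta_q$. For $t\ge z_q$, the process
$$I\{\text{no visit with label }g\text{ in }(z_q,t]\}\,\exp\Big(\int_{z_q}^tT\lambda/m\Big)$$
is a martingale. Since $\lambda\ge1$, this gives $\mathbb P(\delta_q>x\mid\mathcal F_{z_q})\le e^{-Bx}$ for $0\le x<1$. Therefore $\mathbb E(\delta_q^4\mid\mathcal F_{z_q})\le24/B^4$.

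The weight $a_q$ is $\mathcal F_{z_q}$-measurable, so
$$\|a_qc_{qk}\|_{(4)}\le(3C_r/B)\|a_q\|_{(4)}=2^{-r-1}\|a_q\|_{(4)}.$$
Induction in (1) now yields
$$\|a_q\|_{(4)}\le2^{-q},\qquad0\le q<Q+r.\tag{A.3}$$

*The approximation error.* Define $e_q(f)$ by
$$f(z_q)=H_qf(V_q)+\sum_{k=1}^rc_{qk}f(z_{q+k})+e_q(f).$$
Lagrange interpolation shows that $e_q$ vanishes on polynomials of degree less than $r$. Hence $|e_q(f)|\le C\|f\|_\beta h^\beta$. Multiply the identity by $a_q$ and sum over $q<Q$. By (1), the terms $a_qf(z_q)$ with $1\le q<Q$ cancel, leaving
$$f(u)=\sum_{q<Q}a_qH_qf(V_q)+\sum_{q<Q}a_qe_q(f)+\sum_{q=Q}^{Q+r-1}a_qf(z_q).$$
Take $f=X$ and let $-R^g(u)$ be the sum of the last two terms. Part (a) follows from (A.1), (A.3) and $2^{-Q}\le h^\beta$.

*The noise.* The remaining term is $M^g(u)=\sum_{q<Q}a_qH_q\varepsilon(V_q)$, where $\varepsilon(V_q)$ is the error at $V_q$. Write it as $\sum_jW_j^g(u)\varepsilon_j$. The weight $W_j^g(u)$ is determined by the times and labels of the first $j$ visits, and it vanishes unless visit $j$ has label $g$. At most $Q$ weights are nonzero, and they have a deterministic bound.

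Thus $M^g(u)$ is a sum of martingale differences and has conditional mean zero. Its fourth moment is bounded by (A.1), because $\|a_qH_q\varepsilon(V_q)\|_{(4)}\le3^{1/4}2^{-q}$. For $g\ne g'$ we have $W_j^g(u)W_j^{g'}(v)=0$ for every $j$, which proves (c).

*The boundary.* For $u>1-s$, the estimate is a combination of $r$ interior estimates with bounded deterministic coefficients. The same combination of values of $X$ differs from $X(u)$ by at most $C\|X\|_\beta s^\beta$. All three claims therefore carry over. ∎

#### A.1.2 Bound in $L_2$ Norm

The $nm$ variables $M_i^g(u)$ are centered and uncorrelated. By Lemma 1 and Minkowski's inequality,
$$\mathbb E\{\hat\mu(u)-\bar X(u)\}^2\le C\{(nm)^{-1}+b(u)^2\}.$$
Integrating over $u$ and using (A.2) proves the theorem. ∎

### A.2 Proof of Theorem 2

The upper bound follows from Theorem 1 and $\mathbb E\|\bar X-\mu\|_2^2\le1/n$.

All lower bounds use standard normal errors. For the term $n^{-1/2}$, take $\lambda\equiv1$ and constant curves $X\equiv\pm1$, with $\mathbb P(X\equiv1)$ equal to $1/2$ or to $1/2+cn^{-1/2}$. Le Cam's two-point method gives the bound. Both laws belong to $\mathcal P_C$.

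For the term $T^{-\beta}$, fix a nonzero smooth $\psi\ge0$ supported in $(0,1/2)$. Divide $[0,1]$ into cells of equal length $\ell$ with left endpoints $t_d$, and put
$$f_d(t)=\ell^\beta\psi\{(t-t_d)/\ell\},\qquad X=\sum_d\xi_df_d,\qquad\xi_d\in\{-1,1\}.\tag{A.4}$$
Scale $\psi$, independently of $\ell$, so that $\psi\le1$ and $\|X\|_\beta\le1$ for all signs. Note that $\sum_d\|f_d\|_2^2\asymp\ell^{2\beta}$.

Take $\ell=1/\lceil\Lambda T\rceil$ and $\theta=\Lambda^{1/2}T$, so that $\theta\ell\le1$. Let $\eta$ be either $0$ or $\eta_1=(1-\Lambda^{-1/2})/e$. Draw the signs independently with $\mathbb E\xi_d=\eta$. In cell $d$, up to and including the first visit in that cell, set
$$\lambda(t_d+x)=\frac{\Lambda^{1/2}}{1+\eta\xi_de^{\theta x}}.$$
For the rest of the cell, set $\lambda=\Lambda^{1/2}$. The denominator lies in $[\Lambda^{-1/2},2-\Lambda^{-1/2}]\subset[\Lambda^{-1/2},\Lambda^{1/2}]$, so $1\le\lambda\le\Lambda$.

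Given $\xi_d$, the probability of no visit in $(t_d,t_d+x]$ is $(e^{-\theta x}+\eta\xi_d)/(1+\eta\xi_d)$. Multiply by the probability $(1+\eta\xi_d)/2$ of the sign. It follows that the joint density of $\xi_d$ and a first visit at $t_d+x$ is $\theta e^{-\theta x}/2$, and that the cell is empty with probability $e^{-\theta\ell}$. Neither quantity depends on $\eta$, and neither does the law of the later visits in the cell.

The cells are independent, and an empty cell reveals no value of $X$. So the visit times and the values of $X$ at those times have the same joint law for both values of $\eta$. The observations therefore have the same law too. The two means are $0$ and $\eta_1\sum_df_d$, which are at least $cT^{-\beta}$ apart. When $\eta=0$, the visits form a homogeneous Poisson process independent of $X$. ∎

### A.3 Proof of Theorem 3

For bounded $L$, the upper bound follows from Theorem 2. For large $L$, we approximate the inverse determinant and then bound the bias and the variance of $\check\mu$. The lower bound comes last.

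#### A.3.1 Polynomial Approximation

**Lemma 2.** *For each $k\ge0$ there is a polynomial $\Pi_k$ of degree at most $k$ in the entries of a $2r\times2r$ matrix, whose absolute coefficients sum to at most $C^{k+1}$, such that*
$$|\Pi_k(\mathbf G)-1/\det\mathbf G|\le C(k+1)^{4r}\rho^k$$
*for every symmetric $\mathbf G$ with eigenvalues in $[1,\Lambda]$.*

*Proof.* Let $\mathbf H=\{(\Lambda+1)\mathbf I-2\mathbf G\}/(\Lambda-1)$. Its eigenvalues can be written as $\cos\vartheta_1,\dots,\cos\vartheta_{2r}$. Since $\cosh\kappa=(\Lambda+1)/(\Lambda-1)$, we have
$$(1+\rho^2)\mathbf I-2\rho\mathbf H=\frac{4\rho}{\Lambda-1}\mathbf G .$$
For $|z|<1$, expand
$$\frac1{\det\{(1+z^2)\mathbf I-2z\mathbf H\}}=\prod_{a=1}^{2r}\frac1{(1-ze^{i\vartheta_a})(1-ze^{-i\vartheta_a})}=\sum_{l\ge0}\Gamma_lz^l .$$
The product formula gives $|\Gamma_l|\le\binom{l+4r-1}{4r-1}$.

The determinant equals $1+\sum_{a=1}^{4r}p_az^a$, where $p_a$ is a fixed polynomial of degree at most $a$ in the entries of $\mathbf G$. Hence $\Gamma_0=1$ and $\Gamma_l=-\sum_{a\le l\wedge4r}p_a\Gamma_{l-a}$. By induction, $\Gamma_l$ is a polynomial of degree at most $l$ whose absolute coefficients sum to at most $C^l$. Now take
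$$\Pi_k=\Big(\frac{4\rho}{\Lambda-1}\Big)^{2r}\sum_{l\le k}\Gamma_l\rho^l$$
and sum the tail of the series. ∎

#### A.3.2 Bias

Let $P_*=\mathbb E(\hat P\mid X,\lambda)$, a polynomial of degree less than $r$. Interpolation at equally spaced points of $I_0$ has norm at most $C$. Lemma 1 therefore gives
$$\sup_{I_0}|X-P_*|\le C\|X\|_\beta\,\bar b(u),\qquad\mathbb E\sup_{I_0}\hat P^2\le C,\tag{A.5}$$
where $\bar b(u)=T^{-\beta}+\sup_{I_0}b$. Outside the degenerate case, $I_0$ meets $(1-s,1]$ only when $u>1-2s$. As in (A.2), we obtain $\int\bar b^2\le CT^{-2\beta}$ in all cases.

Given $(X,\lambda)$, the visits with label 1 and the $K_j$ groups with label 2 are independent marked Poisson processes. Each group has intensity $T\lambda/(2K_j)$. So, given also the data with label 1, the statistics (2) in a monomial are independent and unbiased for their factors. Since $N_j$ is linear in its argument,
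$$\mathbb E(\hat D_j\mid X,\lambda)=N_j[X-P_*]\,\Pi_{k_j}(\mathbf G_j).$$

The eigenvalues of $G_j$ lie in $[1,\Lambda]$. Hence $|A_j[f]|\le C\sup_{I_j}|f|$. Also $A_j[P]=P(u)$ for every polynomial $P$ of degree less than $r$. It follows that
$$|A_j[X]-X(u)|\le C\|X\|_\beta\ell_j^\beta .$$
For $j\ge1$, the functional $D_j$ annihilates such polynomials. Using (A.5) for $j=0$, we obtain
$$|D_j[X-P_*]|\le C\|X\|_\beta\,2^{-j\beta}\,\bar b(u),\qquad j\ge0.$$

The sum telescopes: $\sum_{j\le J}D_j[X-P_*]=A_J[X]-P_*(u)$. Lemma 2 and $\det\mathbf G_j\le\Lambda^{2r}$ then yield
$$|\mathbb E\check X(u)-\mu(u)|\le C\bar b(u)\Big\{2^{-J\beta}+\sum_{j=0}^J(k_j+1)^{4r}2^{-j\beta}\rho^{k_j}\Big\}.$$
By construction, $2^{-J\beta}\le e^{-S'}$ and $2^{-j\beta}\rho^{k_j}\le e^{-S'}$. Both $J$ and the $k_j$ are at most $CL^{1/2}$. Thus
$$\|\mathbb E\check\mu-\mu\|_2\le CL^{2r+\beta+3/2}\,T^{-\beta}e^{-S}.\tag{A.6}$$

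#### A.3.3 Variance

Condition on $(X,\lambda)$ and the data with label 1. By the formulas for the mean and variance of a Poisson sum, the first statistic in (2) has second moment at most
$$C\{1+K_j/(T\ell_j)\}\le CK_j2^j.$$
The second satisfies the same bound multiplied by $1+\sup_{I_0}|X-\hat P|^2$, whose expectation is at most $C$.

A monomial has at most $K_j$ conditionally independent factors, exactly one of which is of the second kind. The absolute coefficients of the monomials sum to at most $C^{K_j}$. For large $L$, since $K_j\le CL^{1/2}$, we conclude that
$$\mathbb E\hat D_j^2\le(CK_j2^j)^{K_j}\le\exp\{K_j(j\log2+\log L)\}.$$
The choice of $k_j$ and $J$ gives, again for large $L$,
$$\kappa K_j+\beta(j\log2+\log L)\le S'+\beta\log L+C\le S-\tfrac12\log L .$$
By the arithmetic-geometric mean inequality and $S^2=4\beta\kappa L$,
$$K_j(j\log2+\log L)\le L\Big(1-\frac{\log L}{2S}\Big)^2\le L-\frac{L\log L}{2S}\le L-2S .$$
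Minkowski's inequality now gives $\mathbb E\check X(u)^2\le CLe^{L-2S}$. Since $n=e^LT^{2\beta}$,
$$\mathbb E\|\check\mu-\mathbb E\check\mu\|_2^2\le CL\,T^{-2\beta}e^{-2S}.$$
Together with (A.6), this proves the upper bound.

#### A.3.4 Lower Bound

The term $n^{-1/2}$ was obtained in Appendix A.2. For the other term, put
$$y=(\kappa L/\beta)^{1/2}+2,\qquad k=\lceil L/y\rceil,\qquad\ell=1/\lceil\Lambda Te^y\rceil .$$

By the extremal property of Chebyshev polynomials, a polynomial of degree at most $k$ that equals one at the origin has supremum at least $1/\cosh(k\kappa)\ge\rho^k$ in absolute value on $[1,\Lambda]$. Equivalently, the constant function $1$ is at distance at least $\rho^k$ from the span of $\nu,\dots,\nu^k$ in $C[1,\Lambda]$. By the Hahn–Banach and Riesz theorems, there is a signed measure $\sigma$ on $[1,\Lambda]$ of total variation one with
$$\int\nu^l\,d\sigma=0\quad(l\in[k]),\qquad\int d\sigma\ge\rho^k.\tag{A.7}$$
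Let $\varsigma=d\sigma/d|\sigma|\in\{-1,1\}$.

Use the curves (A.4), and index the hypotheses by $\omega\in\{-1,1\}^{1/\ell}$. Independently in each cell, draw $\nu_d$ from $|\sigma|$ and set $\xi_d=\omega_d\varsigma(\nu_d)$. Let $\lambda=\nu_d$ on the first half of the cell and $\lambda=\Lambda+1-\nu_d$ on the second half. These laws belong to $\mathcal P_C$, and their means are
$$\mu_\omega=\Big(\int d\sigma\Big)\sum_d\omega_df_d .$$
Whatever the value of $\nu_d$, the number $Z$ of visits in a cell is Poisson with mean $\tau=T\ell(\Lambda+1)/2\le e^{-y}$.

Consider the data of one subject in one cell, with $Z_1$ visits in the first half. Let $q_\pm$ be its density under $\omega_d=\pm1$, and let $\Phi_\pm$ be the Gaussian density of the measurements given the times and $\xi_d=\pm1$. Up to a common factor,
$$q_+-q_-=(\Phi_+-\Phi_-)\int\nu^{Z_1}(\Lambda+1-\nu)^{Z-Z_1}\,d\sigma(\nu).$$
If $Z_1=0$, then $\Phi_+=\Phi_-$, because $f_d$ vanishes on the second half. If $Z_1\ge1$ and $Z\le k$, the integral vanishes by (A.7). Thus $q_+=q_-$ on $\{Z\le k\}$.

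On $\{Z>k\}$, use the joint convexity of $(x,x')\mapsto(\sqrt x-\sqrt{x'})^2$ to condition on $\nu_d$. Given the times,
$$\int(\sqrt{\Phi_+}-\sqrt{\Phi_-})^2\le\sum_jf_d(U_j)^2\le Z\ell^{2\beta}.$$
Consequently,
$$\int(\sqrt{q_+}-\sqrt{q_-})^2\le\ell^{2\beta}\,\mathbb E\{ZI(Z>k)\}=\ell^{2\beta}\tau\,\mathbb P(Z\ge k)\le\ell^{2\beta}\tau^{k+1}.$$

For two hypotheses that differ in one cell, the squared Hellinger distance of the whole sample is therefore at most
$$n\ell^{2\beta}\tau^{k+1}\le e^{L-y(k+1)}\le e^{-2}.$$
Their total variation distance is at most $1/e$. Assouad's lemma (Tsybakov, 2009, Theorem 2.12) gives
$$\mathcal R(\mathcal P_C)^2\ge c\rho^{2k}\sum_d\|f_d\|_2^2\ge c\rho^{2k}\ell^{2\beta}.$$
Finally,
$$\rho^k\ell^\beta\ge cT^{-\beta}\exp(-\kappa L/y-\beta y)\ge cT^{-\beta}e^{-S}.\qquad∎$$

### A.4 Proof of Proposition 1

Sufficiency follows from Theorem 1. For necessity, use the two laws constructed from (A.4) in Appendix A.2. Under both, $|X|\le T^{-\beta}$, so $\mathbb E\|\bar X-\mu\|_2^2\le T^{-2\beta}/n$. The two laws give the same distribution of the data and have means at least $cT^{-\beta}$ apart. Hence, under one of them, any estimator satisfies
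$$\big(\mathbb E\|\tilde\mu-\bar X\|_2^2\big)^{1/2}\ge T^{-\beta}(c/2-n^{-1/2}).$$
This is $o(n^{-1/2})$ only if $n^{1/2}T^{-\beta}\to0$. ∎

### A.5 Proof of Proposition 2

By parts (b) and (c) of Lemma 1,
$$\mathbb E\big[\{X(u)+M^1(u)\}\{X(v)+M^2(v)\}\big]=\mathbb E\{X(u)X(v)\}.$$
By part (a) and the Cauchy–Schwarz inequality, $\hat X^1(u)\hat X^2(v)$ has bias at most $C\{b(u)+b(v)\}$ for $\mathbb E\{X(u)X(v)\}$. The fourth moment bounds show that its variance is at most $C$. Since $|\mu|\le1$ and $|\hat\mu_c|\le1$,
$$\|\hat\mu_c\otimes\hat\mu_c-\mu\otimes\mu\|_2\le2\|\hat\mu-\mu\|_2.$$
The upper bound follows from (A.2) and Theorem 1.

For the term $n^{-1/2}$ in the lower bound, take $\lambda\equiv1$ and symmetric constant curves with values in $\{-1,0,1\}$. Let $\mathbb P(X\not\equiv0)$ be $1/2$ or $1/2+cn^{-1/2}$, and apply the two-point method.

For the term $T^{-\beta}$, take the two laws constructed from (A.4) in Appendix A.2. Keep the visits and replace $X$ by $\zeta(1+X)/2$, where $\zeta$ is an independent uniform sign. The observations still have the same law in both cases. The new curves are centered, with covariance
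$$\tfrac14\big[1+\mathbb EX(u)+\mathbb EX(v)+\mathbb E\{X(u)X(v)\}\big].$$
Passing from $\eta=0$ to $\eta=\eta_1$ does not decrease $\mathbb E\{X(u)X(v)\}$. So the covariance increases by at least $\eta_1\sum_d\{f_d(u)+f_d(v)\}/4$, which has $L_2$ norm at least $cT^{-\beta}$. ∎

### A.6 Proof of Proposition 3

Let $\epsilon=C\{(K/n)^{1/2}+T^{-\beta}\}$. For large enough $C$, Theorem 2 and Markov's inequality show that each group estimate is within $\epsilon$ of $\mu$ with probability at least $3/4$. By Hoeffding's inequality, more than half of them are within $\epsilon$ of $\mu$ with probability at least $1-e^{-K/8}$.

On that event, the selected ball has radius at most $2\epsilon$ and contains one of these estimates. Hence $\|\hat\mu^{[K]}-\mu\|_2\le3\epsilon$. The same argument, with Proposition 2, applies to $\hat\Sigma^{[K]}$. ∎
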